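# Decay dynamics and soft pions from arbitrary sources: exact inequalities and sign reversal by flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the matrix element of an $N$-body decay affects the pion spectrum of an arbitrary source. For $\omega\to3\pi$ we prove that the pion energy distribution is narrower than phase space in convex order, for every reduced amplitude whose square varies by at most a factor $10/7$. This includes the measured amplitude. The mean transverse mass and its higher moments then decrease for every source, and we characterize the observables with this property. The suppression of soft pions, previously found numerically for a static source, is proved for every temperature and for expanding sources below explicit flow speeds. It is not universal. In the blast-wave model a sum rule forces a change of sign, and for a shell expanding with $v=\sqrt3/2$ at $T=156.5$ MeV soft pions are enhanced.

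## I. Introduction

Pion spectra in heavy-ion collisions exceed hydrodynamic calculations at low transverse momentum $p_T$ [1]. Many of these pions come from resonance decays [2]. The approximations in the feed-down must therefore be controlled before the excess is attributed to the medium.

Feed-down can now be computed for general freeze-out surfaces [3]. Recent work has added thermal spectral functions [4] and the uncertainties of masses and branching ratios [5]. These calculations use a constant matrix element for three-body decays. Lo [6] included the matrix element and found numerically, for a static source at $T=155$ MeV, that the dynamics of $\omega\to3\pi$ reduces the number of soft pions. That calculation leaves open whether the sign belongs to the decay or to the source.

Here we answer this question analytically. In Sec. II we reduce the comparison of two $N$-body matrix elements to a convexity property, and establish it for a class of observables and for the standard flow models. In Sec. III we treat $\omega\to3\pi$ and show that flow can reverse the effect. Section IV contains the conclusion.

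## II. Momentum distributions of decay particles from a general source

### A. Differential phase space and spherical means

An unpolarized resonance of mass $M$ decays into $N$ pions of mass $m$. We sum over pion charges. Let $E^\star$ be the rest-frame energy of a randomly chosen pion, and put

$$x=E^\star/m,\qquad s=\sqrt{x^2-1}.$$

The matrix element enters only through the normalized distribution $w(x)$. In the notation of Ref. [6], $w=4\pi m^2sE^\star\,\mathrm{dPS}$. Averages are written $\langle\cdot\rangle_w$, and the subscript $0$ refers to a constant matrix element. Energy conservation gives

$$\langle x\rangle_w=\bar x\equiv M/(Nm)\tag{1}$$

for every matrix element.

The four-velocities $U=P/M$ of the resonance and $V=p/m$ of the pion lie on the unit hyperboloid $H$, and $U\cdot V=x$. Let $A_xF(V)$ be the mean of a function $F$ over the sphere $\{U:U\cdot V=x\}$. For an invariant resonance spectrum $F(U)=P^0dN_{\rm res}/d^3P$, the pion spectrum is

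$$S(p)\equiv E\frac{dN_\pi}{d^3p}=\mathrm{br}\,N\frac{M^2}{m^2}\,\langle R\rangle_w,\qquad R(x)=A_xF(V),\tag{2}$$

where br is the branching ratio. This is the usual decay integral [2, 6], in the form used in Ref. [3]. We write $\delta S=S-S_0$.

We say that $w\prec w_0$ in *convex order* [7] if $\langle\varphi\rangle_w\le\langle\varphi\rangle_0$ for all convex $\varphi$. In that case $\delta S\le0$ wherever the response $R$ is convex, and $\delta S\ge0$ wherever it is concave.

### B. Source-independent inequalities

Let $\Delta$ be the Laplacian on $H$, and put $L=\Delta(\Delta-3)$.

**Result 1.** *Let $O(V)$ be a smooth observable with finite mean, and let $w\prec w_0$. If $LO\ge0$ on $H$, the mean of $O$ with $w$ is at most its mean with $w_0$, for every source. If $LO<0$ at some point, the opposite inequality holds for a source concentrated there when $M$ is close enough to $Nm$.*

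The mean of $O$ over the pions from a resonance of velocity $U$ is $\langle h\rangle_w$, where $h(x)=A_xO(U)$. Spherical means obey the Darboux equation [8],

$$\mathcal DA_xO=A_x\Delta O,\qquad \mathcal D=s^2\partial_x^2+3x\partial_x .$$

Direct differentiation gives

$$\mathcal D(\mathcal D-3)h=s^4h''''+10xs^2h'''+(5s^2+15x^2)h''=s^{-1}(s^5h'')''.$$

Since $h$ is smooth at $x=1$, two integrations yield

$$s^5h''(x)=\int_1^xdx'\,(x-x')\sqrt{x'^2-1}\;A_{x'}[LO](U).\tag{3}$$

If $LO\ge0$, then $h$ is convex for every $U$. If $LO(U)<0$, then $h$ is strictly concave near $x=1$, and this region contains all allowed energies when $M$ is close to $Nm$. Both statements follow.

For a point of $H$, let $t$ be the squared transverse part of the four-velocity and $\zeta=\sqrt{1+t}$. For a pion, $\zeta=m_T/m$. On functions of $\zeta$ we have $\Delta=(\zeta^2-1)\partial_\zeta^2+(3\zeta-1/\zeta)\partial_\zeta$. Hence $\Delta\zeta^n=n(n+2)\zeta^n-n^2\zeta^{n-2}$, and

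$$L\zeta^n=n\zeta^{n-4}\big[(n-1)(n+2)(n+3)t^2+(8n^2+5n-12)t+8n-6\big].\tag{4}$$

This is positive for $n\ge1$. Thus $w\prec w_0$ lowers every moment $\langle m_T^n\rangle$ with $n\ge1$, whatever the source.

### C. Soft pions and collective flow

We now consider a pion at rest, so that $p_T=0$. For the smooth sources below, any strict inequality at this point extends to an interval of $p_T$ by continuity. For a flow speed $v$ define

$$z=M/T,\qquad\gamma=(1-v^2)^{-1/2},\qquad a=z\gamma,\qquad b=z\gamma v .$$

**Result 2.** *The response $R$ is strictly convex on $x\ge1$ for the following sources, and for any superposition of them.*

*(i) The static Bose source $F\propto U^0/(e^{zU^0}-1)$, at every temperature.*

*(ii) A Boltzmann source with four-velocity $u$ freezing out at fixed time [9], $F\propto U^0e^{-zu\cdot U}$, provided that $\xi_0=\max(b/2,b^2/6)$ satisfies $\xi_0<a/3$ and $q(\xi_0)>0$, where*

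$$q(\xi)=a^2-2a-(4a-6)\xi+\tfrac{12}5\xi^2 .$$

*(iii) The boost-invariant blast wave with transverse speed $v$ [10], $F\propto\zeta K_1(a\zeta)I_0(b\sqrt t)$, provided that $Y_0=\max(b,b^2/2)$ satisfies $Y_0<a$ and $\tilde q(Y_0)>0$, where*

$$\tilde q(Y)=a^2-2aY+\tfrac12Y^2-\tfrac54(a-Y).$$

We use two known inequalities for $\nu=0$ and $\nu=1/2$. They are Amos's bound [11] and the Turán-type inequality of Ref. [12]:

$$\frac{I_{\nu+1}(W)}{I_\nu(W)}\le\frac{W}{\nu+\sqrt{W^2+(\nu+2)^2}}\le\frac W{\sqrt{W^2+(2\nu+2)^2}},\qquad I_\nu I_{\nu+2}\ge\frac{\nu+1}{\nu+2}I_{\nu+1}^2 .\tag{5}$$

*Static source.* Here $R\propto(zx/2)\coth(zx/2)-zx/2$. This is strictly convex, because $(y\coth y)''=2(y\coth y-1)/\sinh^2y>0$.

*Fixed-time freeze-out.* The angular average gives

$$R\propto x\,e^{-ax}G(s^2),\qquad G(s^2)=\frac{\sinh W}W,\qquad W=bs .\tag{6}$$

Put $\xi=xG'/G$, where $G$ is differentiated with respect to $s^2$. Then

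$$\frac{R''}R=a^2-4a\xi+4x^2\frac{G''}G-\frac{2a-6\xi}x .$$

Equation (5) with $\nu=1/2$ gives $GG''\ge\frac35G'^2$ and

$$\xi\le\frac b2\sqrt{\frac{b^2+W^2}{9+W^2}}\le\xi_0 .$$

Since $\xi<a/3$ and $x\ge1$, we obtain $R''/R\ge q(\xi)$. The quadratic $q$ is convex and $q(a/3)=-a^2/15<0$. Therefore $q(\xi_0)>0$ implies $q>0$ on $[0,\xi_0]$.

*Boost-invariant sources.* For any azimuthally averaged spectrum $F(t)$,

$$R(x)=\int_0^1d\lambda\,F(s^2\sigma),\qquad\sigma=1-\lambda^2 .$$

Differentiating twice gives $R''=2\int\sigma F'+4x^2\int\sigma^2F''$. The function $\lambda\sigma^2F'$ vanishes at both endpoints, so its $\lambda$-derivative integrates to zero:

$$\int\sigma(5\sigma-4)F'=2s^2\int\lambda^2\sigma^2F''.$$

Eliminating $\int\sigma F'$ and using $s^2\lambda^2=x^2-\zeta^2$, we find

$$R''(x)=\int_0^1d\lambda\,\sigma^2\Big[(3x^2+\zeta^2)F''+\tfrac52F'\Big].\tag{7}$$

As $\zeta\le x$, it suffices to show $F''\ge0$ and $4\zeta^2F''+\frac52F'>0$.

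For the blast wave put $W=b\sqrt t$ and

$$X=\frac{aK_0(a\zeta)}{K_1(a\zeta)}<a,\qquad Y=\frac{\zeta b^2I_1(W)}{WI_0(W)}\le b\sqrt{\frac{b^2+W^2}{4+W^2}}\le Y_0 ,$$

where Eq. (5) was used with $\nu=0$. The Bessel recurrences and Eq. (5) give

$$\frac{F'}F=\frac{Y-X}{2\zeta}\ge-\frac{a-Y}2,\qquad4\zeta^2\frac{F''}F=a^2-2XY+\frac{\zeta^2b^2I_2(W)}{t\,I_0(W)}\ge a^2-2aY+\frac{Y^2}2 .$$

Thus $(4\zeta^2F''+\frac52F')/F\ge\tilde q(Y)$. Since $\tilde q$ is convex and $\tilde q(a)<0$, it is positive on $[0,Y_0]$. The same bounds then give $F''>0$. This completes the proof.

At $v=0$, condition (iii) reads $z>5/4$. This case also describes the rapidity-integrated spectrum of a static source. It holds for Bose statistics too, by summing over $z\to nz$.

For $z=5$, condition (ii) holds for all $v\le0.53$ and condition (iii) for all $v\le0.42$. The check splits according to the value of $b$:

- In (ii), for $b\le3$ we have $v<0.52$ and $q(b/2)\ge a(3-7v+3v^2)>0$. Otherwise $a\ge5.83$ and $\xi_0\le1.63$, and monotonicity in both variables gives $q>0.4$.
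- In (iii), for $b\le2$ we have $v<0.38$ and $\tilde q(b)\ge\frac54a(3-7v+2v^2)>0$. Otherwise $a\ge5.38$ and $Y_0\le2.68$, which gives $\tilde q>0.3$.

For $b\ge3$ the threshold in (ii) is sharp, because $R''(1)/R(1)=q(b^2/6)$. At $z=5$, convexity is first lost at $v\approx0.54$.

## III. Case study: $\omega\to3\pi$

### A. Ordering of the energy distributions

Let $\mu=M/m>3$. Three-body phase space gives

$$w_0(x)\propto s\sqrt{\frac{x_m-x}{x_0-x}},\qquad1\le x\le x_m,\qquad x_m=\frac{\mu^2-3}{2\mu},\quad x_0=\frac{\mu^2+1}{2\mu}.\tag{8}$$

The spin-averaged squared matrix element is proportional to $|\vec p_1^{\,\star}\times\vec p_2^{\,\star}|^2|C|^2$, where $C$ is the reduced amplitude [6, 13, 14]. Let $\vartheta$ be the decay angle of the pair $(23)$ in its rest frame. At fixed $x$, phase space is uniform in $\cos\vartheta$, and the first factor is proportional to $g(x)\sin^2\vartheta$ with

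$$g(x)=(x^2-1)(x_m-x).$$

Therefore

$$w=\frac{g\,c\,w_0}{\langle gc\rangle_0},\tag{9}$$

where $c(x)$ is a weighted mean of $|C|^2$ over $\vartheta$ and over permutations of the pions. Our only assumption on the amplitude is

$$\max|C|^2\le\tfrac{10}7\min|C|^2\quad\text{on the Dalitz plot.}\tag{10}$$

The known amplitudes satisfy it. They are parametrized as [13]

$$|C|^2\propto1+2\alpha_1\varrho^2+2\alpha_2\varrho^3\sin3\theta+2\alpha_3\varrho^4+2\alpha_4\varrho^5\sin3\theta .$$

Here $\varrho$ and $\theta$ are polar coordinates on the Dalitz plot, with $\varrho^2=6\sum_i(T_i/Q-1/3)^2$. The $T_i$ are the kinetic energies and $Q=M-3m$.

The three momenta form a triangle. So do the numbers $\sqrt{T_i}$, because $|\vec p\,|/\sqrt T$ increases with $T$. Heron's formula then gives $\sum T_i^2\le Q^2/2$, that is, $\varrho\le1$. For the parameters $(0.083,0.022,0.001,0.014)$ used in Ref. [6], the polynomial lies between $1$ and $1.24$. For the one-parameter BESIII fit, $\alpha_1\approx0.13$ [15], it lies between $1$ and $1.3$.

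**Result 3.** *For every $M>3m$ and every amplitude satisfying Eq. (10), $w\prec w_0$. The inequality is strict for each continuously differentiable convex $\varphi$ that is not affine on $[1,x_m]$.*

For constant $C$ this follows from the cut criterion of Karlin and Novikoff [7]. For general $C$ the number of crossings of $w$ and $w_0$ is not controlled, so a quantitative argument is needed.

The cubic $g$ has a single maximum in $(1,x_m)$. Each level $0<g_*<\max g$ is attained at two points $x_-<x_+$. Subtract from $\varphi$ its chord through these points and call the result $\psi$. Then $\psi\le0$ on $[x_-,x_+]$ and $\psi\ge0$ outside.

As $g_*\to0$ we have $\langle\psi\rangle_0<0$. As $g_*\to\max g$ the chord becomes a tangent, and $\langle\psi\rangle_0>0$. Choose a level with $\langle\psi\rangle_0=0$, so that

$$J\equiv\int_{\rm outside}\psi\,w_0=\int_{x_-}^{x_+}|\psi|\,w_0>0 .$$

We now bound the mean of $g$ on the two outer intervals. We use Chebyshev's integral inequality: multiplying a weight by an increasing function lowers the mean of a decreasing function.

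*Upper interval.* Put $\tau=(x-x_+)/(x_m-x_+)$. Then

$$g/g_*=(1-\tau)(1+k_1\tau)(1+k_2\tau),\qquad k_1,k_2>0 .$$

The condition $g'(x_+)\le0$ means $k_1+k_2\le1$. Hence

$$g/g_*\le(1-\tau)(1+\tau/2)^2=1-\tfrac34\tau^2-\tfrac14\tau^3 .$$

By convexity, $\psi/\tau$ increases with $\tau$. By Eq. (8), so does $w_0/\sqrt{1-\tau}$. The mean of $g/g_*$ with weight $\psi w_0$ is therefore at most the mean of this polynomial with weight $\tau\sqrt{1-\tau}$, which is

$$1-\tfrac34\cdot\tfrac8{21}-\tfrac14\cdot\tfrac{64}{231}=\tfrac{149}{231}<\tfrac7{10}.$$

*Lower interval.* Put $\tau=(x_--x)/(x_--1)$. Now

$$g/g_*=(1-\tau)(1-k_1\tau)(1+k_2\tau),\qquad k_1,k_2>0,$$

and $g'(x_-)\ge0$ means $k_2-k_1\le1$. Hence $g/g_*\le1-\tau^2$. Again $\psi/\tau$ increases with $\tau$, and so does

$$\frac{w_0}{1-\tau}\propto\sqrt{\frac{x+1}{x-1}}\sqrt{\frac{x_m-x}{x_0-x}} .$$

The mean of $g/g_*$ is at most the mean of $1-\tau^2$ with weight $\tau(1-\tau)$, which is $7/10$.

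Between $x_-$ and $x_+$ we have $g>g_*$. Combining the three intervals,

$$\langle gc\,\psi\rangle_0<\big(\tfrac7{10}\max c-\min c\big)g_*J\le0 .$$

Thus $\langle\psi\rangle_w<0=\langle\psi\rangle_0$. By Eq. (1), the chord has the same mean for both distributions. This proves the strict inequality, and general convex functions follow by approximation.

Results 1–3 have the following consequences for every amplitude satisfying Eq. (10).

- For every source, the dynamics lowers $\langle m_T^n\rangle$ for all $n\ge1$.
- A smooth observable is never raised, for any source and any $M>3m$, if and only if $LO\ge0$.
- For a static Bose source, soft pions at midrapidity are suppressed at every temperature. In the rapidity-integrated spectrum they are suppressed for all $T<4M/5$. These two statements contain the low-$p_T$ suppression found in Ref. [6].
- At $T=M/5=156.5$ MeV the suppression persists for every flow profile with $v\le0.53$ at fixed-time freeze-out, and with $v\le0.42$ in the blast-wave model.

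### B. Reversal by flow

A pion at rest comes from an $\omega$ with Lorentz factor $x$. Flow moves the $\omega$ population toward intermediate $x$, where $w$ exceeds $w_0$. This suggests a change of sign, which we now prove.

**Result 4.** *Let the amplitude satisfy Eq. (10).*

*(a) In the blast-wave model, at every $T$ and every $p_T$,*

$$\int_1^\infty d\gamma\;\delta S(p_T;\gamma)=0 .\tag{11}$$

*For $T<4M/5$ there is consequently an open set of transverse flow speeds at which soft pions are enhanced.*

*(b) For fixed-time freeze-out of a Boltzmann source with $M/m=5.67$, $M/T=5$ and $v=\sqrt3/2$, soft pions are enhanced.*

For (a) we need a case of the Sonine–Gegenbauer integral [16]. Use $d\gamma=b\,db/(za)$, $a^2=z^2+b^2$ and

$$\frac\zeta aK_1(a\zeta)=\int_0^\infty d\tau\,e^{-a^2\tau-\zeta^2/4\tau},\qquad\int_0^\infty b\,db\,I_0(b\sqrt t)\,e^{-b^2\tau}=\frac{e^{t/4\tau}}{2\tau}.$$

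Since $\zeta^2-t=1$,

$$\int_1^\infty d\gamma\,\zeta K_1(a\zeta)I_0(b\sqrt t)=\frac1z\int_0^\infty\frac{d\tau}{2\tau}e^{-z^2\tau-1/4\tau}=\frac{K_0(z)}z .$$

The integrated $\omega$ spectrum is constant. By Eq. (2), its decay spectrum is independent of $w$, which proves Eq. (11). At $p_T=0$ the integrand is continuous and is negative at $\gamma=1$, so it is positive on an open set. The argument applies term by term to Bose statistics.

For (b) we have $x_m=2.5705$, $a=10$ and $b=5\sqrt3$. We normalize Eq. (6) as

$$R(x)=x\,e^{-10(x-1)}\frac{\sinh W}W,\qquad W=5\sqrt3\,s .$$

This function is not concave near $x=1$, so we compare it with a concave one. The decimals below are values of the displayed elementary expressions.

*Step 1: $R$ is strictly concave on $[1.15,x_m]$.* Write $R\propto f_--f_+$, where

$$f_\pm=\frac xs\,e^{-B_\pm},\qquad B_\pm=10x\pm5\sqrt3\,s,\qquad D_\pm=10s\pm5\sqrt3\,x .$$

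With $\eta=(x^2+2)/(2xs)$, differentiation gives

$$s^2\frac{f_\pm''}{f_\pm}=D_\pm^2+2\eta D_\pm+\frac3{s^2}-B_\pm .$$

We have $B_+\ge10$ and $D_+^2=B_+^2-25>B_+$, so $f_+''>0$. Since $\eta^2\ge2/s^2$, it remains to show

$$(D_-+\eta)^2+s^{-2}<B_- .\tag{12}$$

Here $B_-\ge5$ everywhere, and $B_->6.25$ for $x\le1.2$. These bounds imply that

$$s\,(D_-+\eta)'=B_--\frac3{2s^2}-\frac1{x^2}$$

is positive for $x\ge1.15$. So $D_-+\eta$ is increasing. Its values at $x=1.15,\ 1.2,\ 2,\ x_m$ are $-1.737,\ -1.598,\ 0.866,\ 2.126$. Equation (12) now follows on three intervals:

| Interval | Upper bound on the left side | Lower bound on $B_-$ |
|---|---|---|
| $[1.15,\,1.2]$ | $1.74^2+3.11<6.14$ | $6.25$ |
| $[1.2,\,2]$ | $1.60^2+2.28=4.84$ | $5$ |
| $[2,\,x_m]$ | $2.13^2+0.34<4.88$ | $5$ |

*Step 2: on $[1,5/4]$, $R$ lies below its tangent $\ell$ at $5/4$.* On $[1.15,5/4]$ this follows from Step 1. We have $R(5/4)=5.2285$ and $R'(5/4)=15.746$. Hence $\ell$ exceeds $1.29$, $2.39$ and $3.65$ at $x=1$, $1.07$ and $1.15$, respectively.

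The function $\ln(\sinh W/W)=\sum_n\ln(1+W^2/n^2\pi^2)$ is concave in $W^2$. Its tangents at $W=5/2$ and $W=9/2$ give

$$\frac{\sinh W}W\le1.13\,e^{0.123W^2},\qquad\frac{\sinh W}W\le1.74\,e^{0.0865W^2}.$$

Each yields an upper bound on $R$ that is log-convex in $x$, so it suffices to compare with $\ell$ at endpoints. The first bound is at most $1.13$ at $x=1$ and $2.29$ at $x=1.07$. The second is at most $2.37$ at $x=1.07$ and $3.62$ at $x=1.15$. All four values lie below $\ell$.

*Step 3: $w\le w_0$ on $[1,5/4]$.* The Dalitz region is convex, being a superlevel set of $\ln s_{12}+\ln s_{23}+\ln s_{13}$, where $s_{ij}=(p_i+p_j)^2$. It contains $\varrho=0$ and lies in $\varrho\le1$. Averaging along rays gives $\langle\varrho^2\rangle_0\le1/2$, and therefore

$$\mathrm{Var}_0(x)=\frac{(\mu-3)^2}{18}\langle\varrho^2\rangle_0\le\frac{(\mu-3)^2}{36}.$$

The weight $(x-1)(x_m-x)w_0$ is a function symmetric about $(1+x_m)/2$ times an increasing function. The mean of $x$ with this weight is thus at least $(1+x_m)/2$. It follows that

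$$\langle g\rangle_0\ge\frac{3+x_m}2\Big[(\bar x-1)(x_m-\bar x)-\frac{(\mu-3)^2}{36}\Big]>1.13 .$$

On $[1,5/4]$ we have $\frac{10}7g\le\frac{10}7g(5/4)<1.07$. Equations (9) and (10) then give $w\le w_0$.

To finish, let $\tilde R=\ell$ on $[1,5/4]$ and $\tilde R=R$ on $[5/4,x_m]$. This function is concave, continuously differentiable and not affine. We have

$$\langle R\rangle_w-\langle R\rangle_0=\big(\langle\tilde R\rangle_w-\langle\tilde R\rangle_0\big)+\int_1^{5/4}dx\,(w-w_0)(R-\ell).$$

The first term is positive by Result 3. The second is nonnegative by Steps 2 and 3. This proves (b).

For a general boost-invariant source, Eq. (7) also gives a test that uses only the $\omega$ spectrum below $P_T=2.37M$. Suppose the spectrum decreases in this range. If it is convex as a function of $M_T^{3/4}$, then $\delta S(0)\le0$. If it is concave as a function of $P_T^2$, then $\delta S(0)\ge0$.

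### C. Effects of finite width

A finite width replaces Eq. (2) by an integral over $M$ with a spectral weight [4, 6]. Results 1 and 3 hold at each mass separately. The decrease of $\langle m_T^n\rangle$ therefore survives for any nonnegative weight, including a momentum-dependent one, as long as Eq. (10) holds on its support.

For a weight depending only on $M$, the suppression at midrapidity for a static source also survives at every temperature. For $T<12m/5$, every allowed mass has $z>5/4$. The suppression in the rapidity-integrated spectrum and the reversal in Result 4(a) then hold as well. None of these statements requires the resonance to be narrow.

## IV. Conclusion

The effect of decay dynamics on pion spectra has a part that is independent of the source and a part that is not. The dynamics of $\omega\to3\pi$ narrows the rest-frame energy distribution in convex order. This lowers the mean transverse mass and its higher moments for every source.

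The suppression of soft pions found in Ref. [6] depends on the source. It holds for a static source at every temperature and for slow expansion, but faster flow reverses it. The static result therefore cannot be carried over to an expanding fireball when estimating the soft-pion excess.

We have located the reversal explicitly only for fixed-time freeze-out. For the blast wave we have proved that it exists, and that at $T=156.5$ MeV it requires $v>0.42$. The explicit flow speeds assume Boltzmann statistics, and spin alignment is not included. The net sign for a realistic hydrodynamic profile remains to be computed, for which Eqs. (2) and (7) require only the $\omega$ spectrum and the Dalitz distribution.
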